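# A short proof of the high-temperature free energy formula for non-convex vector spin glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Issa computed the free energy of enriched non-convex vector spin glasses with a Mattis interaction for $t<t_\star$, and proved a quenched large deviation principle for the magnetization. Their proof rests on the critical-point theory of Chen and Mourrat, and hence on Panchenko's ultrametricity theorem. We give an elementary proof with the same threshold and in the same generality. The key step is a half-page computation with three replicas, which shows that the spin overlap is nearly determined by the cascade overlap.

## 1. The theorem

### 1.1 Setting and statement

Matrices carry the Frobenius product and norm, and $B$ is the closed unit ball of $\mathbb R^{D\times D}$. Let $P$ be a probability measure on the unit ball of $\mathbb R^D$. (Normalizing a finite measure only shifts all free energies by a constant.) Let $\xi:\mathbb R^{D\times D}\to\mathbb R$ be smooth, not necessarily convex, and such that for each $N$ there is a centered Gaussian field on $\mathbb R^{D\times N}$ with
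$$\mathbb E H_N(\sigma)H_N(\sigma')=N\xi(\sigma\sigma'^\top/N).$$
Let $(\chi_i)$ be i.i.d. and let $h$ be bounded, measurable and $\mathbb R^d$-valued. Put $m_N=\frac1N\sum_i h(\sigma_i,\chi_i)$, where the $\sigma_i$ are the columns of $\sigma$.

Let $\mathcal Q$ be the set of bounded, right-continuous, nondecreasing paths from $[0,1)$ to the positive semidefinite matrices, and write $q(1)=q(1-)$. We use $\|\cdot\|_r$ and $(\cdot,\cdot)$ for the $L^r$ norm and the $L^2$ product of paths. Step paths are dense in $\mathcal Q$ for $\|\cdot\|_\infty$. The set $\mathcal K=\{p\in\mathcal Q:\|p\|_\infty\le1\}$ is complete in $L^\infty$, and compact in $L^1$ by Helly's theorem.

Let $\mathfrak R$ be the Ruelle cascade whose overlap $\alpha\wedge\alpha'$ is uniform on $[0,1]$. Given $\mathfrak R$, let $w_i^q$ be independent centered $\mathbb R^D$-valued Gaussian processes with covariance $q(\alpha\wedge\alpha')$. The objects $H_N$, $(\chi_i)$ and $(\mathfrak R,(w_i^q))$ are independent. For continuous $G:\mathbb R^d\to\mathbb R$, consider the Hamiltonian
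$$\sqrt{2t}\,H_N(\sigma)-Nt\,\xi(\sigma\sigma^\top/N)+\sqrt2\sum_{i\le N} w_i^q(\alpha)\cdot\sigma_i-q(1)\cdot\sigma\sigma^\top+NG(m_N).$$
Let $Z$ be its partition function with respect to $P^{\otimes N}\otimes\mathfrak R$, and put $F_N^G(t,q)=-\frac1N\log Z$. When $G(m)=x\cdot m$ we write $F_N^x$. Define
$$\psi(q;x)=\mathbb EF_1^x(0,q),\qquad \theta(a)=a\cdot\nabla\xi(a)-\xi(a).$$
The gradient $\Psi=\nabla_q\psi$ is constructed in §2.3. Let $\Lambda$ be the supremum over $x$ of the Lipschitz constant of $\Psi(\cdot\,;x)$ on $(\mathcal Q,\|\cdot\|_\infty)$. Let $L$ be the Lipschitz constant of $\nabla\xi$ on $B$. The threshold of [CI] is
$$t_\star=(\Lambda L)^{-1}.$$

**Theorem** (Chen–Issa [CI, Theorems 1.4, 1.8 and 1.9]). *Let $0\le t<t_\star$ and $q\in\mathcal Q$.*

*(i) For each $x\in\mathbb R^d$, the equation*
$$p=\Psi(q+t\nabla\xi(p);x)\tag{1}$$
*has a unique solution $p\in\mathcal Q$. It is constant if $q$ is constant. The function*
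$$f(t,q;x)=\psi(q+t\nabla\xi(p);x)-t\int_0^1\theta(p)$$
*is differentiable in $(t,q,x)$, with $\nabla_qf=p$, and it solves*
$$\partial_tf=\int_0^1\xi(\nabla_qf),\qquad f(0,\cdot\,;x)=\psi(\cdot\,;x).\tag{2}$$
*It coincides with the viscosity solution of (2).*

*(ii) Put $f^*(m)=\sup_x\{x\cdot m+f(t,q;x)\}$. For every continuous $G$,*
$$\lim_{N\to\infty}\mathbb EF_N^G(t,q)=\inf_m\{f^*(m)-G(m)\}.$$

*(iii) Almost surely, for every continuous $G$, the free energy $F_N^G(t,q)$ has the same limit, and $m_N$ satisfies a large deviation principle under the Gibbs measure with rate function $f^*-G-\inf(f^*-G)$.*

### 1.2 Previous work

For $G=0$, Mourrat [M1, M2] proved that the viscosity solution is a lower bound for the limit at every $t$. The proof of the Theorem in [CI] imports three propositions of Chen and Mourrat [CM]. These use differentiability theory in infinite dimensions, a perturbation enforcing the full Ghirlanda–Guerra identities, and Panchenko's ultrametricity and synchronization theorems [P2, P3]. In addition, [CI] inverts the characteristic flow using third derivatives of $\psi$, proves a semiconcavity estimate, and appeals to the Parisi PDE to treat constant paths.

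Several all-temperature results have appeared since. Multi-species Ising models are solved in [CIM, BM]. For vector spins, Ho [H] proved that the free energy converges, and Chen, Ho and Issa [CHI] expressed the limit as a minimum over empirical measures. The papers [BM, H, CHI] control overlaps through a Parisi PDE in dimension of order $N$, its diffusion, and a Brascamp–Lieb argument due to Aronow and Lopatto, applied to constrained configurations. See also [EK] on synchronization without perturbation.

These results cover a larger range of $t$, but they do not give a short route to the Theorem. In [H] the limit is identified by invoking [CM] again. In [CHI] the equality of the limit with the solution of (2) is left open in general.

### 1.3 What is new

The contribution of this paper is the proof. It uses no ultrametricity theorem, limiting overlap array, Parisi PDE, stochastic calculus or constrained model.

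The new step is Lemma 2, a finite-$N$ synchronization inequality. An estimate of this kind was derived from ultrametricity in [M1]. We derive it from the first Ghirlanda–Guerra identity alone. That identity says that overlaps at *adjacent* levels of the cascade are uncorrelated. A martingale bound says that their conditional means are close. Two random variables that are both uncorrelated and close must have small variance.

The other steps adapt known ideas. Lemma 3 is the argument of Ghirlanda and Guerra [GG]. Lemma 4 is Talagrand's one-spin cavity interpolation [T, §1.6]. The passage from linear to general $G$ is that of [CI]. Our martingale bound is a discrete counterpart of the Itô isometry used in [H].

We import only the following:

- Gaussian integration by parts and standard concentration inequalities;
- the construction of cascades and the law of three samples from them;
- textbook real analysis and large deviation theory;
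- the comparison principle for (2), used in §6.1 solely to recognize the explicit function $f$ as the viscosity solution.

## 2. Standard tools

Until §5.3 we take $G(m)=x\cdot m$ and write $F_N=F_N^x$ and $\bar F_N=\mathbb EF_N$. Let $\rho^i=(\sigma^i,\alpha^i)$ be replicas from the Gibbs measure $\langle\cdot\rangle$. Put $\mathbf E=\mathbb E\langle\cdot\rangle$ and $R^{ij}=\sigma^i(\sigma^j)^\top/N\in B$.

### 2.1 Gaussian calculus

Condition on $\mathfrak R$ and $\chi$. Let $V$ be a centered field, jointly Gaussian with the Hamiltonian, all covariances being bounded. Let $c^{1j}$ be the covariance of $V(\rho^1)$ with the Hamiltonian at $\rho^j$. For bounded deterministic $g=g(\rho^1,\dots,\rho^n)$, integration by parts [DM, Theorem 4.6] gives
$$\mathbf E[gV(\rho^1)]=\mathbf E\big[g\,(c^{11}+\dots+c^{1n}-nc^{1,n+1})\big].\tag{3}$$

The *model with kernel $C$* has Hamiltonian $\sqrt2\,\Gamma(\rho)-C(\rho,\rho)+Nx\cdot m_N$, where $\Gamma$ is centered Gaussian with covariance $C$. Our model has kernel
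$$C(\rho^1,\rho^2)=Nt\,\xi(R^{12})+Nq(\alpha^1\wedge\alpha^2)\cdot R^{12}.$$
Interpolate linearly between two kernels $C_0$ and $C_1$, and put $\Delta^{ij}=(C_1-C_0)(\rho^i,\rho^j)$. For $g=g(\rho^1,\rho^2)$, formula (3) gives
$$\frac{d}{d\lambda}\mathbb E\log Z_\lambda=-\mathbf E_\lambda\Delta^{12},\qquad 
\frac{d}{d\lambda}\mathbf E_\lambda g=2\,\mathbf E_\lambda\big[g(\Delta^{12}-2\Delta^{13}-2\Delta^{23}+3\Delta^{34})\big].\tag{4}$$
The diagonal terms are cancelled by the correction $-C(\rho,\rho)$.

We also need the known fact that *$\nabla\xi$ maps $\mathcal Q$ into $\mathcal Q$*. To see this, let $a,b,c$ be positive semidefinite and $N=5D$. For $i,j\in\{1,2\}$, let $H_{ij}$ be the value of $H_N$ at
$$\sqrt N\,\big(\sqrt a,\ \sqrt b\,1_{i=1},\ \sqrt b\,1_{i=2},\ \sqrt c\,1_{j=1},\ \sqrt c\,1_{j=2}\big).$$
Computing the variances of $H_{11}-H_{12}-H_{21}+H_{22}$ and, for $b=0$, of $H_{11}-H_{12}$ gives
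$$\xi(a+b+c)-\xi(a+b)\ge\xi(a+c)-\xi(a)\ge0.$$
Since $\xi$ is invariant under transposition, $\nabla\xi$ is symmetric at symmetric matrices. Letting $c\to0$ along rays gives $\nabla\xi(a+b)\succeq\nabla\xi(a)\succeq0$.

### 2.2 Finite cascades

Fix $0=\zeta_0<\dots<\zeta_k=1$. For $D\times D$ matrices $a=(a_0,\dots,a_{k-1})$, let $q_a$ be the path equal to $\sum_{j\le l}a_ja_j^\top$ on $[\zeta_l,\zeta_{l+1})$. Every step path in $\mathcal Q$ has this form.

For $q=q_a$, the model sees $\alpha^i\wedge\alpha^j$ only through the index $\ell^{ij}$ of the interval containing it. By the construction of $\mathfrak R$ ([P1, Chapter 2], [CM, §4]), it is equal in law to the following model on a tree.

The leaves are $\alpha\in\mathbb N^{k-1}$. The ancestor of $\alpha$ at depth $l$ is $\alpha|l$, and $\ell^{ij}$ is the depth of the last common ancestor of $\alpha^i$ and $\alpha^j$. The children of each vertex of depth $l-1$ carry the points $\eta$ of an independent Poisson process of intensity $\zeta_l\eta^{-1-\zeta_l}d\eta$. The leaf $\alpha$ has weight $S^{-1}\prod_l\eta_{\alpha|l}$. The normalization $S$ is a multiple of a positive stable variable (or $1$ if $k=1$), so $\log S$ has all moments. Finally,
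$$(w_i^q(\alpha))_{i\le N}=\sum_{l<k}a_lz_{\alpha|l},$$
where the $z$'s are independent standard Gaussian $D\times N$ matrices.

Put $\delta_l=\zeta_{l+1}-\zeta_l$. Samples from the cascade weights satisfy [P1, §2.3]
$$\mathbb P(\ell^{12}=l)=\delta_l,\qquad \mathbb P(\ell^{12}=j,\ \ell^{13}=l)=\tfrac12\delta_j\delta_l+\tfrac12\delta_l1_{j=l}.\tag{5}$$

We next recall the Bolthausen–Sznitman invariance [BS]. Suppose that the vertices carry independent marks whose law depends only on the depth. Suppose that the Hamiltonian is a function $X_k(\omega_0,\dots,\omega_k)$, where $\omega_l$ is the mark of $\alpha|l$ for $l<k$, and $\omega_k=\sigma$ has reference law $P^{\otimes N}$. In our model, $\omega_0=(H_N,\chi,z_\emptyset)$ and $\omega_l=z_{\alpha|l}$ for $0<l<k$. Define
$$X_{l-1}=\zeta_l^{-1}\log\mathbb E_{\omega_l}e^{\zeta_lX_l},\qquad l=k,\dots,1.$$
In the *tilted chain*, $\omega_0$ has its original law. Given the past, $\omega_l$ has density $e^{\zeta_l(X_l-X_{l-1})}$ with respect to its original law.

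**Lemma 1.** *(a) We have $\log Z=X_0+\log S'-\log S$, where $S'$ has the law of $S$.*

*(b) Under $\mathbf E$, the array $(\ell^{ij})$ still satisfies (5). Given this array, the sequences $(\omega_0^i,\dots,\omega_k^i)$ are branching copies of the tilted chain: replicas $i$ and $j$ share steps $0,\dots,\ell^{ij}$, and separated branches evolve independently.*

*Proof.* Fix a vertex of depth $l-1$ and condition on the marks leading to it. Replace the pair $(\eta,\omega_l)$ of each child by $(\eta e^{X_l-X_{l-1}},\omega_l)$. By the mapping theorem, the new pairs form a Poisson process of intensity
$$\zeta_l\eta^{-1-\zeta_l}d\eta\otimes e^{\zeta_l(X_l-X_{l-1})}\,\mathrm{Law}(\omega_l).$$
Do this from the root to the leaves. After relabelling, we obtain a cascade with the original law, and marks independent of it that follow the tilted chain. Each unnormalized leaf weight has been multiplied by $e^{X_{k-1}-X_0}$, and $e^{X_{k-1}}=\int e^{X_k}dP^{\otimes N}$ is its Gibbs factor. Both claims follow. ∎

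Along the chain of replica 1, define
$$M_l=\mathbf E[\sigma^1\mid\omega_0^1,\dots,\omega_l^1],\qquad Y_l=\sigma^1M_l^\top/N.$$
By Lemma 1(b),
$$\pi_l:=\mathbf E[R^{12}\mid\ell^{12}=l]=\mathbf EY_l=\mathbf E[M_lM_l^\top]/N.$$
Since $(M_l)$ is a martingale, the step path $\pi$ with these values lies in $\mathcal K$. Refining the partition only inserts levels with $a_l=0$, so it does not change $\pi$.

We will also use the following *product property*. If the Hamiltonian is a sum of terms involving disjoint sets of spins and independent marks, then the $X_l$ add and the tilted chain is a product. In particular, $\bar F_N(0,q_a)=\psi(q_a;x)$.

### 2.3 Regularity and concentration

By (4), $\mathbb E[F_N(t,q)\mid\mathfrak R]$ is $1$-Lipschitz in $q$ for $\|\cdot\|_\infty$. For step paths, (4) and (5) give
$$\partial_t\bar F_N=\mathbf E\,\xi(R^{12}),\qquad|\bar F_N(t,q)-\bar F_N(t,q')|\le\|q-q'\|_1.\tag{6}$$
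The inequality extends to $\mathcal Q$ by density.

For a step path $q$, let $\Psi(q;x)\in\mathcal K$ be the path $\pi$ of the model with $N=1$ and $t=0$. Taking $k=1$ shows that it is constant when $q$ is constant. By (4), it is the gradient of $\psi$ along segments of step paths.

Let $\kappa$ be a step function and put $g=\kappa_{\ell^{12}}\cdot R^{12}$, so that $\mathbf Eg=(\kappa,\Psi)$. Along a segment from $q$ to $q'$, formula (4) and Hölder's inequality bound the derivative of $\mathbf Eg$ by $16\|\kappa\|_{r'}\|q-q'\|_r$, where $r'$ is conjugate to $r$. The gradient of $\mathbf Eg$ in $x$ is $\mathbf E[g(h^1+h^2-2h^3)]$, where $h^i=h(\sigma^i,\chi_1)$. Hence, for $1\le r\le\infty$,
$$\|\Psi(q;x)-\Psi(q';x')\|_r\le16\|q-q'\|_r+4\|h\|_\infty|x-x'|.\tag{7}$$
Thus $\Psi$ extends to a map $\mathcal Q\times\mathbb R^d\to\mathcal K$ satisfying (7), and it equals $\nabla_q\psi$. The Hessian of $\psi$ in $x$ is minus an averaged covariance of $h$, so it is bounded. Changing first $x$ and then $q$, we get
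$$\psi(q';x')-\psi(q;x)=(\Psi(q;x),q'-q)+\nabla_x\psi(q;x)\cdot(x'-x)+O\big(\|q'-q\|_2^2+|x'-x|^2\big).\tag{8}$$

Finally, for all $t\ge0$ and $q\in\mathcal Q$,
$$F_N(t,q)-\bar F_N(t,q)\to0\quad\text{almost surely and in }L^1.\tag{9}$$
Indeed, Gaussian concentration and the bounded differences inequality in $\chi$ show that $F_N-\mathbb E[F_N\mid\mathfrak R]$ is $O(N^{-1/2})$ in $L^4$. For a step path, they give the same bound for $(X_0-\mathbb EX_0)/N$, because $X_0$ is $1$-Lipschitz in the Hamiltonian for the supremum norm. By Lemma 1(a) and Jensen's inequality, the bound then holds for $\mathbb E[F_N\mid\mathfrak R]-\bar F_N$. By Borel–Cantelli, these quantities tend to zero almost surely. The last convergence extends to all $q\in\mathcal Q$ by the first sentence of this subsection.

## 3. Synchronization from three replicas

Sections 3 and 4 hold for every $t\ge0$. Take $k\ge2$, $\zeta_l=l/k$ and $q=q_a$. Define the centered quantities
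$$\hat R^{ij}=R^{ij}-\pi_{\ell^{ij}},\qquad\hat Y_l=Y_l-\pi_l.$$
The errors in the first Ghirlanda–Guerra identity are
$$\varepsilon_{jl}=k^2\,\mathbf E\Big[1_{\ell^{12}=j}\,\hat R^{12}\cdot\big(R^{12}1_{\ell^{12}=l}-2R^{13}1_{\ell^{13}=l}\big)\Big],\qquad\varepsilon=\max_{j,l}|\varepsilon_{jl}|.$$

**Lemma 2.** *For every $N$, we have $\mathbf E|\hat R^{12}|^2\le 2/k+5\varepsilon$.*

*Proof.* Given $(\ell^{12},\ell^{13},\ell^{23})$, the law of $R^{12}$ depends only on $\ell^{12}$, so $\hat R^{12}$ has conditional mean zero. We may therefore replace $R$ by $\hat R$ in $\varepsilon_{jl}$.

Suppose that $\ell^{12}=j$, $\ell^{13}=l$ and $\ell^{23}=\min(j,l)$. By Lemma 1(b), given the chain of replica 1, the spins $\sigma^2$ and $\sigma^3$ are then independent, with means $M_j$ and $M_l$. Hence
$$\mathbf E\big[\hat R^{12}\cdot\hat R^{13}\ \big|\ \ell^{12}=j,\ \ell^{13}=l,\ \ell^{23}=\min(j,l)\big]=\mathbf E[\hat Y_j\cdot\hat Y_l].\tag{10}$$

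*Different levels.* If $j\ne l$, the event $\{\ell^{12}=j,\ \ell^{13}=l\}$ has probability $1/(2k^2)$ and forces $\ell^{23}=\min(j,l)$. Thus $\mathbf E[\hat Y_j\cdot\hat Y_l]=-\varepsilon_{jl}$. Since $|\sigma^1|^2\le N$, it follows that
$$\mathbf E|\hat Y_l|^2+\mathbf E|\hat Y_{l+1}|^2\le\mathbf E|\hat Y_{l+1}-\hat Y_l|^2+2\varepsilon\le\frac1N\mathbf E|M_{l+1}-M_l|^2+2\varepsilon.$$
Martingale increments are orthogonal, so $\sum_l\mathbf E|M_{l+1}-M_l|^2\le N$. Summing over $0\le l\le k-2$ gives
$$\sum_{l<k}\mathbf E|\hat Y_l|^2\le1+2k\varepsilon.\tag{11}$$

*Equal levels.* Put $V_l=\mathbf E[|\hat R^{12}|^2\mid\ell^{12}=l]$. The event $\{\ell^{12}=\ell^{13}=l\}$ has probability $(k+1)/(2k^2)$. Split it according to the value $n\ge l$ of $\ell^{23}$.

Each of the $k-1-l$ pieces with $n>l$ equals $\{\ell^{12}=l,\ \ell^{23}=n\}$, and so has probability $1/(2k^2)$. On such a piece, the conditional mean of $\hat R^{12}\cdot\hat R^{13}$ is at most $V_l$ by Cauchy–Schwarz. The remaining piece $n=l$ has probability $(l+2)/(2k^2)$, and (10) applies to it. Therefore
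$$\varepsilon_{ll}\ge kV_l-(k-1-l)V_l-(l+2)\mathbf E|\hat Y_l|^2=(l+1)V_l-(l+2)\mathbf E|\hat Y_l|^2.$$
So $V_l\le2\mathbf E|\hat Y_l|^2+\varepsilon$. Average over $l$ and use (11). ∎

The error $\varepsilon$ vanishes in the limit for generic $a$.

**Lemma 3.** *Suppose that, along a subsequence, the functions $b\mapsto\bar F_N(t,q_b)$ converge pointwise to a function $\Phi$. If $\Phi$ is differentiable at $a$ and every $a_l$ is invertible, then $\varepsilon\to0$ along that subsequence.*

*Proof.* Fix $l$ and put
$$A(\rho)=\frac1N\big(\sqrt2\,\sigma z_{\alpha|l}^\top-2\sigma\sigma^\top a_l\big),\qquad c=-\nabla_{a_l}\Phi(a).$$
Let $e$ be a matrix of norm one and let $\gamma>0$. Replacing $a_l$ by $a_l\pm\gamma e$ adds $\pm N\gamma\,e\cdot A$ to the Hamiltonian, up to an error of at most $N\gamma^2$. Call the resulting free energies $F_N^\pm$. Jensen's inequality and the bound $\exp|y|\le\exp(y)+\exp(-y)$ give
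$$\gamma\,\big\langle|e\cdot(A-c)|\big\rangle\le\frac{\log2}N+\gamma^2+\max_\pm\big\{F_N-F_N^\pm\mp\gamma\,e\cdot c\big\}.$$
By (9) and differentiability, the expectation of the right side converges, as $N\to\infty$, to a quantity that is $o(\gamma)$. Hence $\mathbf E|A-c|\to0$.

Let $g=g_N(\rho^1,\rho^2)$ be uniformly bounded, with $\mathbf Eg=0$. Then $\mathbf E[gA(\rho^1)]\to0$. On the other hand, (3) gives
$$\mathbf E[gA(\rho^1)]=2\,\mathbf E\big[g\,(R^{12}1_{\ell^{12}\ge l}-2R^{13}1_{\ell^{13}\ge l})\big]\,a_l,$$
since the diagonal term $2R^{11}a_l$ cancels the second term of $A$. Multiply by $a_l^{-1}$ and subtract the corresponding relation for $l+1$, in which both indicators vanish if $l+1=k$. This yields
$$\mathbf E\big[g\,(R^{12}1_{\ell^{12}=l}-2R^{13}1_{\ell^{13}=l})\big]\to0.$$
Take for $g$ an entry of $1_{\ell^{12}=j}\hat R^{12}$, read off the same entry of this matrix relation, and sum over the entries. ∎

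## 4. The cavity equation

**Lemma 4.** *For every $N$,*
$$\|\pi-\Psi(q+t\nabla\xi(\pi);x)\|_1\le16tL\,e^{32tL}\Big(\mathbf E|\hat R^{12}|+\frac1N\Big).$$

*Proof.* Let $\tau$ be the last column of $\sigma$. Put $T^{12}=\tau^1(\tau^2)^\top$ and $R_-^{12}=R^{12}-T^{12}/N$. Let $C_1$ be the kernel of our model, and define $C_0$ by replacing $Nt\,\xi(R^{12})$ with
$$Nt\,\xi(R_-^{12})+t\nabla\xi(\pi_{\ell^{12}})\cdot T^{12}.$$
This is a covariance. Its first term comes from evaluating $H_N$ with the last column set to zero. Its second term comes from a cascade field with path $t\nabla\xi(\pi)\in\mathcal Q$. The path $\pi$ stays fixed during the interpolation.

By the mean value theorem, $|\Delta^{12}|\le tL(|\hat R^{12}|+1/N)$. Put $\varphi(\lambda)=\mathbf E_\lambda|\hat R^{12}|+1/N$. Then (4) gives
$$\Big|\frac d{d\lambda}\mathbf E_\lambda g\Big|\le16tL\,\varphi(\lambda)\sup|g|.\tag{12}$$
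Taking $g=|\hat R^{12}|\le2$ and applying Gronwall's lemma, we get $\varphi(\lambda)\le e^{32tL}\varphi(1)$.

Now take $g=\kappa_{\ell^{12}}\cdot T^{12}$, where $\kappa$ is a step function with $\|\kappa\|_\infty\le1$. By symmetry between the sites, $\mathbf E_1g=(\kappa,\pi)$. At $\lambda=0$, the Hamiltonian is the sum of a term involving only the first $N-1$ spins and the one-spin Hamiltonian with path $q+t\nabla\xi(\pi)$. By the product property, $\mathbf E_0g=(\kappa,\Psi(q+t\nabla\xi(\pi);x))$. Integrate (12) and maximize over $\kappa$. ∎

## 5. Proof of the Theorem

### 5.1 The fixed point

Every solution of (1) lies in $\mathcal K$. The right side of (1) maps $\mathcal K$ to itself, with Lipschitz constant at most $t/t_\star<1$ in $L^\infty$. So there is a unique solution $p$. If $q$ is constant, this map preserves constant paths, so $p$ is constant.

Put $r=q+t\nabla\xi(p)$. Then $p=\Psi(r;x)$ and
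$$f(t,q;x)=\psi(r;x)+(p,q-r)+t\int_0^1\xi(p).\tag{13}$$
Fix $T<t_\star$. Consider two triples $(t,q,x)$ and $(t',q',x')$ with $t,t'\le T$, and put $\delta=|t'-t|+\|q'-q\|_\infty+|x'-x|$. By (7) and the definition of $t_\star$,
$$\|p'-p\|_\infty\le(T/t_\star)\|p'-p\|_\infty+O(\delta).$$
So $p'-p$ and $r'-r$ are $O(\delta)$ in $L^\infty$.

Now expand (13) using (8). The coefficient of $r'-r$ is $\Psi(r;x)-p=0$. The coefficient of $p'-p$ is $q-r+t\nabla\xi(p)=0$. What remains is
$$f(t',q';x')-f(t,q;x)=(t'-t)\int_0^1\xi(p)+(p,q'-q)+\nabla_x\psi(r;x)\cdot(x'-x)+O(\delta^2),\tag{14}$$
with a constant depending only on $T$ and the model. This proves (i), apart from the identification with the viscosity solution, which is in §6.1.

### 5.2 Convergence for linear $G$

Fix $t<t_\star$, $q\in\mathcal Q$ and $x$. We show that $\bar F_N(t,q)\to f(t,q;x)$. For $s\le t$, let $p_s$ solve (1) at $(s,q,x)$. By §5.1, $p_s$ is continuous in $s$ and
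$$f(t,q;x)=\psi(q;x)+\int_0^t\!\!\int_0^1\xi(p_s)\,ds.\tag{15}$$

The function $(s,\pi)\mapsto\|\pi-\Psi(q+s\nabla\xi(\pi);x)\|_1$ is continuous on the compact set $[0,t]\times(\mathcal K,\|\cdot\|_1)$, by (7). It vanishes only when $\pi=p_s$. Hence for every $\gamma>0$ there is a constant $C_\gamma$ such that, on this set,
$$\|\pi-p_s\|_1\le\gamma+C_\gamma\|\pi-\Psi(q+s\nabla\xi(\pi);x)\|_1.\tag{16}$$

Pass to a subsequence along which $|\bar F_N(t,q)-f(t,q;x)|$ tends to its upper limit. Fix $k\ge2$. Below, $C$ and $C'_\gamma$ denote constants independent of $k$, $N$ and $s$.

By (6) and the Arzelà–Ascoli theorem, along a further subsequence $\bar F_N(s,q_a)$ converges to a locally Lipschitz function $\Phi(s,a)$ of finitely many variables. By the theorems of Rademacher and Fubini, almost every $a$ has the following two properties: all the $a_l$ are invertible, and $\Phi$ is differentiable at $(s,a)$ for almost every $s$. The step path with values $q(l/k)$ is within $\operatorname{tr}q(1)/k$ of $q$ in $L^1$. We can therefore choose such an $a$ with $\|q_a-q\|_1\le C/k$.

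Consider the model at $(s,q_a)$, with its path $\pi$. For almost every $s\le t$, Lemmas 2 and 3 give
$$\limsup_N\mathbf E|\hat R^{12}|\le\sqrt{2/k}.$$
Lemma 4 and (7) then give
$$\limsup_N\|\pi-\Psi(q+s\nabla\xi(\pi);x)\|_1\le Ck^{-1/2}.$$
Since $\xi$ is Lipschitz on $B$, these two bounds and (16) yield
$$\limsup_N\Big|\mathbf E\,\xi(R^{12})-\int_0^1\xi(p_s)\Big|\le C\limsup_N\big(\mathbf E|\hat R^{12}|+\|\pi-p_s\|_1\big)\le C\gamma+C'_\gamma k^{-1/2}.$$
By (6), we have $\bar F_N(t,q_a)=\psi(q_a;x)+\int_0^t\mathbf E\,\xi(R^{12})\,ds$, and the integrand is bounded. Compare this with (15) using Fatou's lemma, and use (6) to replace $q_a$ by $q$. We obtain
$$\limsup_N|\bar F_N(t,q)-f(t,q;x)|\le C/k+t\big(C\gamma+C'_\gamma k^{-1/2}\big).$$
Let $k\to\infty$ and then $\gamma\to0$.

### 5.3 General $G$

By §5.2 and (9), almost surely $F_N^x(t,q)\to f(t,q;x)$ for all rational $x$. Since $F_N^x$ is $\|h\|_\infty$-Lipschitz in $x$ and $f$ is continuous, this holds for all $x$ on the same event. We work on this event.

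Let $\langle\cdot\rangle^0$ be the Gibbs measure for $G=0$. Then
$$\frac1N\log\langle e^{Nx\cdot m_N}\rangle^0=F_N^0-F_N^x\longrightarrow f(t,q;0)-f(t,q;x).$$
The limit is finite and, by (14), differentiable on $\mathbb R^d$. By the Gärtner–Ellis theorem [DZ, Theorem 2.3.6], $m_N$ satisfies a large deviation principle under $\langle\cdot\rangle^0$ with good rate function $I=f^*-f(t,q;0)$.

Since $m_N$ stays in a fixed compact set, we may assume that $G$ is bounded. Varadhan's lemma gives
$$F_N^G=F_N^0-\frac1N\log\langle e^{NG(m_N)}\rangle^0\longrightarrow f(t,q;0)-\sup(G-I)=\inf(f^*-G).$$
Tilting a large deviation principle by $e^{NG}$, with $G$ bounded and continuous, changes the rate function to $I-G-\inf(I-G)$ [dH, Theorem III.17]. This proves (iii). Since $F_N^G-F_N^0$ is uniformly bounded, (ii) follows from §5.2 and dominated convergence. ∎

## 6. Matching the formulations in [CI]

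### 6.1 The viscosity solution

Let $\mathcal Q_2$ be the closure of $\mathcal Q$ in $L^2$. Following Chen and Xia [CX], equation (2) means $\partial_tf=\mathsf H(\nabla_qf)$ on $(0,\infty)\times\mathcal Q_2$. Here $\mathsf H$ is Lipschitz on $L^2$ and equals $\int_0^1\xi(p)$ for $p\in\mathcal K$. It satisfies $\mathsf H(p')\ge\mathsf H(p)$ whenever $(p'-p,\kappa)\ge0$ for all $\kappa\in\mathcal Q$.

A function $u$ is a subsolution if $\partial_t\phi\le\mathsf H(\nabla_q\phi)$ at every local maximum of $u-\phi$, for every smooth $\phi$. Supersolutions are defined symmetrically. By [CX], there is a unique Lipschitz viscosity solution, and a Lipschitz subsolution lies below any Lipschitz supersolution with the same initial data.

Fix $x$ and $T<t_\star$. By (14), $f$ is Lipschitz for $|t|+\|q\|_1$, so it extends to $[0,T]\times\mathcal Q_2$. Approximate $q\in\mathcal Q_2$ by bounded paths and use the compactness of $\mathcal K$. This shows that (14) still holds at $(t,q)$, for some $p\in\mathcal K$, whenever $x'=x$ and $q'-q\in\mathcal Q$. Define
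$$f^\pm(t,q)=f(\min(t,T),q;x)\pm(t-T)_+\max_B|\xi|.$$

Suppose that $f^--\phi$ has a local maximum at $(t,q)$, and let $p$ be the path associated with $(\min(t,T),q)$. Varying $q$ gives $(\nabla_q\phi-p,\kappa)\ge0$ for all $\kappa\in\mathcal Q$. Comparing left derivatives in $t$ then gives
$$\partial_t\phi\le\int_0^1\xi(p)=\mathsf H(p)\le\mathsf H(\nabla_q\phi).$$
So $f^-$ is a subsolution. In the same way, $f^+$ is a supersolution. The viscosity solution lies between them, so it equals $f$ for $t\le T$. This completes the proof of (i).

### 6.2 The bipartite example

The model of [CI, Theorem 1.1] corresponds to $P$ uniform on $\{\pm1/\sqrt2\}^2$ and
$$\xi(a)=4a_{11}a_{22},\quad h(\tau,\chi)=\sqrt2\,(\tau_1\chi^1,\tau_2\chi^2),\quad G(m)=m_1+m_2,\quad t=\beta^2/2,\quad q=0,$$
where $\chi^1,\chi^2$ are independent symmetric signs. Its free energy is $F_N^G-\beta^2/2$. We recover the range $\beta<1/(2\sqrt2)$ stated there.

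Section 5 used $t<t_\star$ only to solve (1) by contraction. Here $\nabla\xi(p)=4\operatorname{diag}(p_{22},p_{11})$ depends only on the diagonal of $p$. At a diagonal path $r$, the product property gives $\Psi_{ii}(r;x)=\frac12\Psi^{\rm Is}(r_{ii}/2;x_i)$, where $\Psi^{\rm Is}$ refers to a single $\pm1$ spin. By (7), $\Psi_{ii}$ is $4$-Lipschitz in $r_{ii}$.

For diagonal $q$, equation (1) thus reduces to a fixed-point equation for $(p_{11},p_{22})$ with Lipschitz constant at most $16t$ in the norm $\max_i\|p_{ii}\|_\infty$. So Section 5 applies to diagonal $q$ whenever $t<1/16$, that is, $\beta<1/(2\sqrt2)$.

Put $\phi(y;x)=\psi(2\operatorname{diag}y;x)$, take $q=2\operatorname{diag}y$, and set $z_i=2p_{ii}$. We obtain
$$f(t,2\operatorname{diag}y;x)=\phi\big(y+t(z_2,z_1);x\big)-tz_1z_2,\qquad z=\nabla_y\phi\big(y+t(z_2,z_1);x\big).$$
This is the function $g(t,y;x)$ of [CI, Theorem 1.1 and Remark 1.2], and (14) shows that $\partial_tg=\partial_{y_1}g\,\partial_{y_2}g$.

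## References

- [BM] J. Boursier and J.-C. Mourrat, *Free energy of non-convex multi-species Ising spin glasses with external fields*, arXiv:2610.18350.
- [BS] E. Bolthausen and A.-S. Sznitman, *On Ruelle's probability cascades and an abstract cavity method*, Comm. Math. Phys. 197 (1998).
- [CHI] H.-B. Chen, F.-H. Ho and V. Issa, *Free energy of non-convex vector spin glasses*, arXiv:2610.18744.
- [CI] H.-B. Chen and V. Issa, *High-temperature free energy for non-convex mean-field spin glasses with Mattis interactions*, arXiv:2603.12034.
- [CIM] H.-B. Chen, V. Issa and J.-C. Mourrat, *Free energy of non-convex multi-species spin glasses with centered Ising spins*, arXiv:2606.16636.
- [CM] H.-B. Chen and J.-C. Mourrat, *On the free energy of vector spin glasses with non-convex interactions*, Probab. Math. Phys. (2025), arXiv:2311.08980.
- [CX] H.-B. Chen and J. Xia, *Hamilton–Jacobi equations from mean-field spin glasses*, arXiv:2201.12732.
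- [dH] F. den Hollander, *Large Deviations*, AMS, 2000.
- [DM] T. Dominguez and J.-C. Mourrat, *Statistical Mechanics of Mean-Field Disordered Systems: a Hamilton–Jacobi Approach*, arXiv:2311.08976.
- [DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.
- [EK] F. Engler and J. Ko, *Synchronization of enriched spin glasses*, arXiv:2611.03587.
- [GG] S. Ghirlanda and F. Guerra, *General properties of overlap probability distributions in disordered spin systems. Towards Parisi ultrametricity*, J. Phys. A 31 (1998).
- [H] F.-H. Ho, *Convergence of the free energy of vector spin glasses with non-convex interactions*, arXiv:2609.39307.
- [M1] J.-C. Mourrat, *Nonconvex interactions in mean-field spin glasses*, Probab. Math. Phys. 2 (2021).
- [M2] J.-C. Mourrat, *Free energy upper bound for mean-field vector spin glasses*, Ann. Inst. H. Poincaré Probab. Statist. 59 (2023).
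- [P1] D. Panchenko, *The Sherrington–Kirkpatrick Model*, Springer, 2013.
- [P2] D. Panchenko, *The Parisi ultrametricity conjecture*, Ann. of Math. 177 (2013).
- [P3] D. Panchenko, *The free energy in a multi-species Sherrington–Kirkpatrick model*, Ann. Probab. 43 (2015).
- [T] M. Talagrand, *Mean Field Models for Spin Glasses, Volume I*, Springer, 2011.
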